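\documentclass{amsart}
\usepackage{amssymb, amsmath, enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\n}{{\mathbb N}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fS}{{\mathfrak S}}

\begin{document}

\title{Exceptions of ternary sums of generalized polygonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long the local-global principle must fail for a ternary sum of generalized $m$-gonal numbers. For large $m$, every such sum misses almost all of its first $N$ locally represented integers for some $N\ge m^3(\log m)^{2-\sqrt2}$, and the exponent $2-\sqrt2$ is best possible. We also show that for $m>208$ every such sum misses at least $2(m/120)^3$ locally represented integers, and that for infinitely many $m$ every such sum misses $\gg m^4$ of them.
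\end{abstract}

\maketitle

\section{Introduction}

For an integer $m\ge3$, the values of
$$
P_m(x)=\frac{(m-2)x^2-(m-4)x}{2}
$$
on $\z$ are the {\it generalized $m$-gonal numbers}. By a {\it ternary $m$-gonal form} we mean a polynomial
$$
f(\bx)=a_1P_m(x_1)+a_2P_m(x_2)+a_3P_m(x_3)\qquad(a_i\in\n).
$$
A nonnegative integer $n$ is {\it eligible} for $f$ if $f(\bx)=n$ is solvable over $\z_p$ for every prime $p$. It is an {\it exception} of $f$ if, in addition, there is no solution over $\z$. A form without exceptions is {\it regular}. Scaling $f$ scales its eligible integers and its exceptions by the same factor, so we always assume that $(a_1,a_2,a_3)=1$.

The finiteness of the set of regular ternary $m$-gonal forms is due to Chan and Oh \cite{CO13} for $m=3$ and to Chan and Ricci \cite{CR} for each fixed $m$. Kim and Oh \cite{KO} classified the triangular ones, and He and Kane \cite{HeK} proved that there are none when $m$ is large. In these papers negative integers are also allowed to be exceptions. For the definition above, Kim \cite[Theorem 1.1]{K} recently proved that every ternary $m$-gonal form has an exception once $m$ exceeds $35$, $38$, $142$, $147$, $188$ or $712$, depending on $m$ modulo $12$.

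Kim's theorem provides one exception. Our main result shows that almost every eligible integer in a long initial range is an exception, and determines the least possible length of that range up to a power of $\log\log m$. Throughout, we put
$$
\theta=2-\sqrt2=0.5857\dots.
$$

\begin{thm}\label{thmmain}
Let $0<\epsilon<1$, and let $m$ be sufficiently large in terms of $\epsilon$.
\begin{enumerate}[(i)]
\item For every ternary $m$-gonal form $f$, there is an integer
$$
N\ge m^3(\log m)^{\theta}(\log\log m)^{1/3}
$$
such that $f$ represents fewer than $\epsilon N$ of its first $N$ eligible integers.
\item There is a prime $b\le(\log m)^{1/2}$ such that $P_m(x_1)+P_m(x_2)+bP_m(x_3)$ represents at least $(1-\epsilon)X$ of the integers in $[1,X]$ for every
$$
X\ge m^3(\log m)^{\theta}(\log\log m)^{4}.
$$
\end{enumerate}
\end{thm}

For $0<\eta<1$, let $N(m,\eta)$ be the least $N_0\in\n$ such that some ternary $m$-gonal form represents at least $\eta N$ of its first $N$ eligible integers for all $N\ge N_0$. A regular form would give $N(m,\eta)=1$. Theorem \ref{thmmain} shows that in fact
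$$
N(m,\eta)=m^3(\log m)^{2-\sqrt2+o(1)}\qquad(m\to\infty)
$$
for each fixed $\eta$.

Our second result is explicit. We use the constants of \cite{K}, namely
$$
\delta=\frac{4}{(4,m)},\qquad c=\delta\frac{m-2}{2},\qquad d=\delta\frac{m-4}{4},\qquad \mu=\delta c.
$$
The integers $c$ and $d$ are coprime, $c$ is odd exactly when $4\mid m$, and
\begin{equation}\label{eqsquare}
\mu f(\bx)+d^2(a_1+a_2+a_3)=\sum_{i=1}^3a_i(cx_i-d)^2.
\end{equation}

\begin{thm}\label{thmexplicit}
Suppose that
$$
m\ge\begin{cases}
32&\text{if}\ \ m\not\equiv0\pmod4,\ m\equiv2\pmod3,\\
52&\text{if}\ \ m\not\equiv0\pmod4,\ m\not\equiv2\pmod3,\\
132&\text{if}\ \ m\equiv0\pmod4,\ m\equiv2\pmod3,\\
212&\text{if}\ \ m\equiv0\pmod4,\ m\not\equiv2\pmod3,
\end{cases}
$$
and let $p_0$ be the least prime factor of $c$. Then every ternary $m$-gonal form has at least $p_0(m/120)^3$ exceptions.
\end{thm}

This lowers each of the six bounds in \cite{K}, and its proof does not depend on them. The number of exceptions can be finite: by Haensch and Kane \cite{HaK}, it is finite for $a_1=a_2=a_3=1$ when $4\nmid m$ and $m\not\equiv2\pmod 3$. In view of Theorem \ref{thmmain}, one might expect its minimum over all $f$ to be $m^{3+o(1)}$. Theorem \ref{thmexplicit} disproves this, since it gives $\gg m^4$ exceptions when $m=2p+2$ with $p$ a large prime. We prove no upper bound for the total number of exceptions, and we do not claim that the ranges in Theorem \ref{thmexplicit} or the powers of $\log\log m$ in Theorem \ref{thmmain} are optimal.

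Section 2 collects lemmas on local representations, characters and sieves. Theorem \ref{thmexplicit} is proved in Section 3 and Theorem \ref{thmmain} in Section 4. We indicate where $\theta$ comes from. Put
$$
M=m-2,\quad D=a_1a_2a_3,\quad S=a_1+a_2+a_3,\quad Q(\bx)=\sum a_ix_i^2,\quad L(\bx)=\sum a_ix_i.
$$
Then
\begin{equation}\label{eqG}
2f=MQ-(M-2)L,\qquad G:=SQ-L^2=\sum_{i<j}a_ia_j(x_i-x_j)^2.
\end{equation}
Thus $f$ depends only on the pair $(Q,L)$, and a pair can occur only if $SQ-L^2$ is a value of $G$, which is a binary form of discriminant $-4DS$ in $x_1-x_3$ and $x_2-x_3$. Small coefficients make many vectors share a pair, while large coefficients leave few vectors. The best compromise has $D$ equal to a power of $\log m$, and most pairs then come from values of $G$ with about $(\log\log m)/\sqrt2$ prime factors. For (ii), we apply the second moment method to these values only.

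The role of the number of prime factors for binary forms with discriminants of this size was found by Blomer \cite{B}, who obtained the exponent $1-2^{-1/3}$ for sums of two squareful numbers by a similar optimization. See also Blomer and Granville \cite{BG} and Green and Soundararajan \cite{GS}. We borrow this idea from them, but do not use their theorems.

\section{Preliminaries}

From now on $m\ge32$. The letter $p$ denotes a prime, and $\tau$, $\tau_3$ are the usual divisor functions. Implied constants are absolute unless stated otherwise. For a ternary $m$-gonal form $f$, let $A(X)$ and $V(X)$ be the numbers of eligible and of represented integers in $[0,X]$. Since $P_m(x)\ge(M-1)x(x-1)/2$ on $\z$, we have
\begin{equation}\label{eqsize}
x^2\le1+\frac{4P_m(x)}{M-1}\qquad(x\in\z).
\end{equation}

We call a polynomial
$$
g=a_1u_1^2+a_2u_2^2+a_3u_3^2,\qquad u_i=cx_i+\alpha_i,
$$
{\it admissible} if the $a_i$ are positive integers with $(a_1,a_2,a_3)=1$ and the $\alpha_i$ are integers prime to $c$. The right side of \eqref{eqsquare} is an example. The following facts are well known; compare \cite[Section 3]{K}.

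\begin{lem}\label{lemlocal}
Let $g$ be admissible and let $N\in\z$.
\begin{enumerate}[(i)]
\item If $p\mid c$, then $g$ represents $N$ over $\z_p$ if and only if $N\in g(\mathbf 0)+\mu\z_p$.
\item If $p\nmid c$, then $g$ represents $N$ over $\z_p$ provided that $\sum a_iu_i^2\equiv N$ has a solution modulo $p$ (modulo $8$ if $p=2$) with $p\nmid a_iu_i$ for some $i$. If there is such a solution for $N=0$, then $\langle a_1,a_2,a_3\rangle$ is isotropic over $\q_p$, and for odd $p$ the polynomial $g$ represents all of $\z_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As some $a_i$ is a unit, it suffices to show that $x\mapsto(cx^2+2\alpha_ix)/\delta$ maps $\z_p$ onto $\z_p$. Its values are integral, and it is onto by Hensel's lemma, applied after the substitution $x=2x'$ if $p=2$ and $\delta=4$.

(ii) Here each $u_i$ runs over $\z_p$, and Hensel's lemma applies. For odd $p$, an isotropic unimodular lattice is split by a hyperbolic plane, which represents all of $\z_p$.
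\end{proof}

\begin{lem}\label{lemeligible}
If $X/\sqrt D$ exceeds a suitable absolute constant, then
$$
A(X)\gg\frac{X}{\tau(a_1a_2)\log\log 3D}.
$$
\end{lem}

\begin{proof}
Let $q$ and $r$ be the products of the primes $p\nmid2c$ that divide exactly two and exactly one of the $a_i$, respectively. Then $q\mid a_1a_2$ and $q^2r\mid D$. Put $N=\mu n+d^2S$. By Lemma \ref{lemlocal}, an integer $n\ge0$ is eligible if three conditions hold: $(N,r)=1$; for each $p\mid q$, the product of $N$ and the coefficient prime to $p$ is a nonzero square modulo $p$; and, if $c$ is odd, $N$ is congruent modulo $8$ to an odd coefficient.

The last two conditions hold on at least $\varphi(q)/\tau(q)$ classes of $n$ modulo $8q$. Each class contains $X\varphi(r)/(8qr)+O(\tau(r))$ integers $n\in[0,X]$ with $(N,r)=1$. The main term dominates because $q\tau(r)r/\varphi(r)\ll q\sqrt r\le\sqrt D$. Hence $A(X)\gg X\varphi(D)/(D\tau(q))$, and the lemma follows.
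\end{proof}

\begin{lem}\label{lemchar}
\begin{enumerate}[(i)]
\item If $\chi$ is a real nonprincipal character modulo $\Delta$ and $x\ge3$, then
$$
2\sum_{p\le x,\ \chi(p)=-1}\frac1p\ge\log\log x-\log\log\Delta-\sum_{p\mid\Delta}\frac1p-O(1).
$$
\item For large $B$, there is a prime $b\equiv3\pmod4$ in $[B,2B]$ such that the character $\chi=\left(\frac{-4b(b+2)}{\cdot}\right)$ satisfies $\sum_{x<p\le x'}\chi(p)/p=O(1)$ for all $x'\ge x\ge B$.
\end{enumerate}
\end{lem}

\begin{proof}
The Euler product and Mertens' estimates give
\begin{equation}\label{eqEuler}
\sum_{p\le x}\frac{\chi(p)}p=\log L\Bigl(1+\frac1{\log x},\chi\Bigr)+O(1).
\end{equation}
Since $L(\sigma,\chi)\ll\log\Delta$ for $\sigma\ge1$, we obtain (i).

For (ii), take two distinct primes $b,b'\equiv3\pmod4$ in $[B,2B]$. Then $b$ divides $b(b+2)b'(b'+2)$ exactly once, so the product of the two characters is nonprincipal. By Landau's theorem \cite[Theorem 11.7]{MV}, one of the two $L$-functions has no zero in $[1-c_1/\log B,1]$, where $c_1>0$ is absolute. For that function, $L'(\sigma,\chi)/L(\sigma,\chi)\ll\log B$ on $1<\sigma\le2$ by \cite[Theorem 11.4]{MV}. Integrate this from $1+1/\log x'$ to $1+1/\log x$ and use \eqref{eqEuler}.
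\end{proof}

The next lemma is a variant of the Hardy--Ramanujan inequality.

\begin{lem}\label{lemsieve}
Let $\cK\subset\mathbb R^s$, $s\le3$, be a convex body of volume $H$ containing a ball of radius $U\ge2$. Let $\cP_0,\cP_1$ be disjoint finite sets of odd primes. For each $p\in\cP_0\cup\cP_1$, let $\Omega_p\subset\z^s$ be a union of classes modulo $p^2$ of density $\rho(p)\le2/p$. Put $E_i=\sum_{p\in\cP_i,\,p\le U^4}\rho(p)$. Let $H_j$ be the number of points of $\cK\cap\z^s$ that lie in $\Omega_p$ for no $p\in\cP_0$ and for exactly $j$ primes $p\in\cP_1$.
\begin{enumerate}[(i)]
\item For $0<z\le1$, we have $\sum_jz^jH_j\ll He^{-E_0+(z-1)E_1}$.
\item Let $J\in\n$ satisfy $p^J\le U^{1/10}$ for all $p\in\cP_1$. For $0\le j\le J$ and $\frac14\le z\le2$,
$$
H_j\ll H\frac{z^{-j}e^{-E_0+(z-1)E_1}}{\sqrt{1+E_1}}+HU^{-1/3},\qquad\sum_{i\ge J}H_i\ll H\frac{E_1^J}{J!}+HU^{-1/3}.
$$
\end{enumerate}
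\end{lem}

\begin{proof}
For squarefree $q$, put $\Omega_q=\bigcap_{p\mid q}\Omega_p$ and $\rho(q)=\prod_{p\mid q}\rho(p)$. Tiling by cubes of side $q^2$ gives
\begin{equation}\label{eqlevel}
|\cK\cap\Omega_q|=\rho(q)H+O(q^2H/U).
\end{equation}
We use Selberg's sieve \cite[Theorem 4.1]{HR} in the following form. Suppose that a finite set is sifted by some odd primes $p<Z$, and that $\rho(k)H'+r_k$ of its elements are removed by all the prime factors of $k$ simultaneously, where $\rho(p)\le2/p$. Then
$$
O\Bigl(H'\prod_p(1-\rho(p))+\sum_{k<Z^2}\tau_3(k)|r_k|\Bigr)
$$
elements survive. Take $Z=U^{1/20}$. If $\cQ\subset\cP_0\cup\cP_1$ contains no factor of $q$, it follows that the number of points of $\cK\cap\Omega_q$ outside $\bigcup_{p\in\cQ}\Omega_p$ is
\begin{equation}\label{eqSelberg}
\ll\rho(q)H\prod_{p\in\cQ,\ p\le U^4}(1-\rho(p))+q^2HU^{-2/3}.
\end{equation}

(i) Take $q=1$, in which case the second term of \eqref{eqSelberg} is absorbed by the first. Form $\cQ$ by adjoining each $p\in\cP_1$ to $\cP_0$ independently with probability $1-z$, and take expectations.

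(ii) Sum \eqref{eqSelberg} over the products $q\le U^{1/10}$ of $j$ primes of $\cP_1$, with $\cQ$ consisting of all the other primes of $\cP_0\cup\cP_1$. This gives
$$
H_j\ll He^{-E_0-E_1}\frac{\widetilde E^j}{j!}+HU^{-1/3},\qquad\widetilde E=\sum_{p\in\cP_1}\frac{\rho(p)}{1-\rho(p)}=E_1+O(1).
$$
Now use $t^j/j!\ll e^t/\sqrt{1+t}$ with $t=z\widetilde E$. The last assertion follows on summing \eqref{eqlevel} over the products of $J$ primes of $\cP_1$.
\end{proof}

\section{A Proof of the Explicit Bound}

For an admissible $g$, let $\cE(g)$ be the set of integers $N\ge\min(g)$ that are represented by $g$ over every $\z_p$ but not over $\z$, where we require $N$ to be even if $c$ is odd. If $g$ is the right side of \eqref{eqsquare}, then $f$ has at least $|\cE(g)|$ exceptions by Lemma \ref{lemlocal}(i).

We use Watson transformations of cosets, as in \cite{CR,HeK,K}, in the following concrete form. Let $p\nmid c$, $I\subset\{1,2,3\}$ and $s\in\n$. Substitute $u_i=pu_i'$ for $i\in I$, so that $u_i'$ again runs over a class modulo $c$ that is prime to $c$, and divide by $p^s$. Suppose that the resulting polynomial $g'$ is admissible, and that $g=p^sN$ forces $p\mid u_i$ for all $i\in I$ whenever $N\in\cE(g')$. Then
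\begin{equation}\label{eqWatson}
p^s\cE(g')\subset\cE(g).
\end{equation}
Indeed, the values of $p^sg'$ are values of $g$, both locally and globally, and a representation of $p^sN$ by $g$ would give one of $N$ by $g'$.

We call a prime $p\nmid c$ {\it rigid} for $g$ if every solution of $\sum a_iu_i^2\equiv0$ modulo $p$ (modulo $8$ if $p=2$) has $p\mid a_iu_i$ for all $i$. An odd rigid prime divides $D=a_1a_2a_3$. We call $g$ {\it reduced} if each prime $p\nmid c$ divides at most one $a_i$, and $p^2\nmid D$ for each rigid $p$. Part (ii) below is the familiar behavior of exceptions at an anisotropic prime; see \cite{CO04} for the study of quadratic forms with finitely many exceptions.

\begin{lem}\label{lemreduce}
\begin{enumerate}[(i)]
\item For each admissible $g_0$, there is a reduced $g$ with $|\cE(g)|\le|\cE(g_0)|$.
\item If a reduced $g$ has a rigid prime, then $\cE(g)$ is empty or infinite.
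\item If $g$ is reduced and $c$ is odd, then $g$ represents over $\z_2$ all integers in two even classes modulo $8$.
\end{enumerate}
\end{lem}

\begin{proof}
We permute the indices freely.

(i) If $p\nmid c$ divides $a_1$ and $a_2$, apply \eqref{eqWatson} with $I=\{3\}$ and $p^s=(a_1,a_2,p^2)$. If $p$ is rigid, $p\nmid a_1a_2$ and $p^2\mid a_3$, apply it with $I=\{1,2\}$ and $s=2$. For $p=2$ this is allowed because $8\mid4N$. Each step decreases $D$, so the process ends with a reduced polynomial.

(ii) Let $p$ be rigid and $N\in\cE(g)$. If $\sum a_iu_i^2=p^{2k}N$ with $k\ge1$, then $p$ divides each $u_i$ with $p\nmid a_i$. As $p^2\nmid D$, it divides all three. By induction, $p^k$ divides all three. Hence $p^{2k}N\in\cE(g)$ whenever $p^k\equiv1\pmod c$.

(iii) We may assume that $a_1a_2$ is odd, and we use Lemma \ref{lemlocal}(ii). If $8\nmid a_3$, then $u_1=u_2=1$ and $u_3\in\{0,1,2\}$ give two even classes. If $8\mid a_3$, then $2$ is not rigid, so $8\mid a_1+a_2$. In this case all multiples of $8$ and all odd integers are represented over $\z_2$, and hence so is the class $4$ modulo $8$.
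\end{proof}

Put $C_0=(4/\sqrt3)^3<12.32$, and let $(\gamma_0,\kappa)=(1,1)$ if $c$ is even and $(\gamma_0,\kappa)=(\frac14,8)$ if $c$ is odd.

\begin{lem}\label{lemcount}
Let $g$ be reduced, let $R$ be the product of its odd rigid primes, and put $\gamma=\gamma_0\prod_{p\mid R}\frac{p-1}{2\sqrt p}$. Then for every $j\in\n$,
$$
|\cE(g)|\ge\frac{jD}{\sqrt R}\Bigl(\gamma\Bigl(\frac M2-\kappa\Bigr)-C_0\sqrt j\Bigr).
$$
\end{lem}

\begin{proof}
For each $p\mid R$ in turn, apply \eqref{eqWatson} with $I=\{i:p\nmid a_i\}$ and $s=1$. We obtain an admissible $g'=\sum a_i'(cx_i+\alpha_i')^2$ with $|\cE(g')|\le|\cE(g)|$ and $a_1'a_2'a_3'=DR$, in which each $p\mid R$ divides exactly two coefficients. After translations and sign changes, $0<\alpha_i'<c/2$, so that $\min(g')=g'(\mathbf 0)$. Put $Z=jD\ge R$ and consider the integers
$$
N=g'(\mathbf 0)+\mu n,\qquad0\le n\le MZ/2.
$$

We first count those that satisfy the local and parity conditions. At $p\nmid cR$, the values of $g'$ over $\z_p$ are those of $g$ multiplied by a unit. By Lemma \ref{lemlocal}, there is no condition at the primes dividing $c$ or at the odd primes not dividing $R$. At $p\mid R$, at least $(p-1)/2$ classes modulo $p$ are represented. If $c$ is odd, two even classes modulo $8$ are represented over $\z_2$. Since $(\mu,\kappa R)=1$, all conditions hold on a set of $n$ of period $\kappa R$ and density $\gamma/\sqrt R$. The number of such $n$ in our range is at least
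$$
\frac{\gamma}{\sqrt R}\Bigl(\frac{MZ}2-\kappa R\Bigr)\ge\frac{\gamma Z}{\sqrt R}\Bigl(\frac M2-\kappa\Bigr).
$$

Next suppose that $N=g'(\bx)$. Then $n=\frac M2\sum a_i'(x_i^2+2\alpha_i'x_i/c)$, and all terms are nonnegative. Hence
$$
x_i^2+2\alpha_i'x_i/c\le t_i:=Z/a_i'.
$$
Each $t_i$ is a positive integer, because $R$ divides the product of any two coefficients of $g'$. If $x_i\ge0$, then $2x_i<2\sqrt{t_i}$. If $x_i<0$, then $x_i^2-|x_i|\le t_i-1$, so $2|x_i|-1<2\sqrt{t_i}$. Thus $x_i$ takes at most $\lceil2\sqrt{t_i}\,\rceil$ values. We have $\lceil2\sqrt t\,\rceil\le4\sqrt{t/3}$ for all $t\in\n$, by inspection for $t\le10$ and because $2\sqrt t+1\le4\sqrt{t/3}$ for $t\ge11$. Therefore at most
$$
C_0\sqrt{t_1t_2t_3}=C_0Z\sqrt{j/R}
$$
of our integers are represented. The lemma follows on subtracting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexplicit}]
By Lemma \ref{lemreduce}(i), it suffices to bound $|\cE(g)|$ for a reduced $g$.

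\noindent\textbf{(Case 1)} Suppose that $g$ has a rigid prime. Since $p-1>2\sqrt p$ for $p\ge7$, we have $\gamma\ge2\gamma_0/\sqrt{15}$. If $m\equiv2\pmod3$, then $3\mid c$ and $\gamma\ge2\gamma_0/\sqrt5$. In the four ranges of the theorem, $\gamma(M/2-\kappa)$ is therefore at least
$$
\frac{28}{\sqrt5},\qquad\frac{48}{\sqrt{15}},\qquad\frac{57}{2\sqrt5},\qquad\frac{97}{2\sqrt{15}},
$$
respectively. All four numbers exceed $12.39>C_0$. So $\cE(g)$ is nonempty by Lemma \ref{lemcount} with $j=1$, and it is infinite by Lemma \ref{lemreduce}(ii).

\noindent\textbf{(Case 2)} Suppose that $g$ has no rigid prime. Then $R=1$ and $\gamma=\gamma_0$. Put $u=\gamma_0(M/2-\kappa)/C_0$, so that $u\ge14/C_0>1.1$. Take $j=1$ if $u\le2$, and an integer $j\in[u^2/4,u^2/2]$ otherwise. In both cases $j(u-\sqrt j)\ge u^3/14$. As $14C_0^2<2124$, Lemma \ref{lemcount} yields
$$
|\cE(g)|\ge\frac{D\gamma_0^3(M/2-\kappa)^3}{2124}.
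$$
If $c$ is even, then $M/2-1\ge7m/16$, and this exceeds $2(m/120)^3$. If $c$ is odd, then $(M/2-8)/4\ge57m/528$, and it exceeds $D(m/120)^3$. It remains to see that $D\ge p_0$ when $c$ is odd. By Hilbert reciprocity, $\langle a_1,a_2,a_3\rangle$ is anisotropic at some prime $p$. Since there is no rigid prime, $p\mid c$ by Lemma \ref{lemlocal}(ii). Thus $p$ is odd, and so $p\mid D$.
\end{proof}

\section{A Proof of the Main Theorem}

In this section $m$ is large, and
$$
\ell=\log\log m,\qquad J=20\lceil\ell\rceil,\qquad y=m^{1/(40J)}.
$$
Lemma \ref{lemsieve}(ii) then applies with $U=m^{1/4}$ whenever $\cP_1\subset[3,y]$. We begin with the estimate behind Theorem \ref{thmmain}(i).

\begin{prop}\label{propvalues}
Suppose that $a_1\le a_2\le a_3$, $D\le(\log m)^2$ and $M^3\le X\le M^4$. Then
$$
V(X)\ll(a_1a_2)^{-1/4}(X/M)^{3/2}(\log m)^{-\theta/2}\ell^{-1/5}.
$$
\end{prop}

\begin{proof}
Put $Y=5X/M$. By \eqref{eqG} and \eqref{eqsize}, $V(X)$ is at most the number of distinct pairs $(Q(\bx),L(\bx))$ with $\bx\in\z^3$ and $Q(\bx)\le Y$. Let $\chi=\left(\frac{-4DS}{\cdot}\right)$ and
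$$
\cP_0=\{p\le m:\chi(p)=-1\},\quad\cP_1=\{p\le y:\chi(p)=1\},\quad\sigma_i=\sum_{p\in\cP_i}\frac1p.
$$
Let $V_j$ be the number of our pairs for which $SQ-L^2$ is divisible by exactly $j$ primes of $\cP_1$. We bound $V_j$ in two ways by Lemma \ref{lemsieve}(ii). The terms $HU^{-1/3}$ contribute $O(Y^{3/2}m^{-1/13})$ in total, and we omit them.

First, the pairs lie in the rectangle $0\le Q\le Y$, $|L|\le\sqrt{SY}$. For $p\in\cP_0$ the binary form $G$ is anisotropic modulo $p$, so they avoid the set where $p$ divides $SQ-L^2$ exactly once. That set has density $(p-1)/p^2$. For $p\in\cP_1$, the set where $p\mid SQ-L^2$ has density $1/p$. Taking $z=\sqrt2$, we get for $j\le J$
$$
V_j\ll2^{-j/2}\alpha,\qquad\alpha=\frac{S^{1/2}Y^{3/2}e^{-\sigma_0+(\sqrt2-1)\sigma_1}}{\sqrt{1+\sigma_1}}.
$$

Second, we count the vectors $\bx$ in the ellipsoid $Q\le Y$, ignoring $\cP_0$. For $p\in\cP_1$, the set where $p\mid G(\bx)$ has density $(2p-1)/p^2$. Taking $z=1/\sqrt2$, we get for $j\le J$
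$$
V_j\ll2^{j/2}\beta,\qquad\beta=\frac{D^{-1/2}Y^{3/2}e^{(\sqrt2-2)\sigma_1}}{\sqrt{1+\sigma_1}}.
$$
As $\sigma_1\le\ell$, we also get $\sum_{j\ge J}V_j\ll D^{-1/2}Y^{3/2}(\log m)^{-20}$, which is acceptable.

Summing two geometric series, we find that $\sum_{j\le J}V_j\ll\sqrt{\alpha\beta}$. Since $S/D\le3/(a_1a_2)$, it remains to show that
\begin{equation}\label{eqsigma}
\frac{e^{-\sigma_0-(3-2\sqrt2)\sigma_1}}{1+\sigma_1}\ll e^{-\theta\ell}\ell^{-2/5}.
\end{equation}
The modulus $\Delta=4DS$ is $O((\log m)^4)$, so $\log\log\Delta\le\log\ell+O(1)$ and $\sum_{p\mid\Delta}1/p=o(\log\ell)$. By Lemma \ref{lemchar}(i) and Mertens' estimate, both $2\sigma_0$ and $\sigma_0+\sigma_1$ are at least $\ell-(1+o(1))\log\ell$. Hence
\begin{align*}
\sigma_0+(3-2\sqrt2)\sigma_1&=(\sqrt2-1)\cdot2\sigma_0+(3-2\sqrt2)(\sigma_0+\sigma_1)\\
&\ge\theta\ell-(\theta+o(1))\log\ell.
\end{align*}
If $\sigma_1\ge\ell/4$, this proves \eqref{eqsigma}, because $1-\theta>2/5$. Otherwise $\sigma_0\ge2\ell/3$, and \eqref{eqsigma} follows from $\theta<2/3$.
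\end{proof}

We now fix the notation for Lemmas \ref{lemweights}--\ref{lemoff}, which prepare the proof of Theorem \ref{thmmain}(ii). Put
$$
\nu=\Bigl\lfloor\frac{\ell-2\log\ell}{\sqrt2}\Bigr\rfloor,
$$
and take $b$ and $\chi$ from Lemma \ref{lemchar}(ii) with $B=2^\nu$. Let $(a_1,a_2,a_3)=(1,1,b)$. Since $(\log2)/\sqrt2<1/2$, we have $S=b+2\le(\log m)^{1/2}$. Let
$$
X\ge X_0:=m^3(\log m)^\theta\ell^{3.9},\qquad Y=\frac XM,\qquad\Lambda=\frac{\sqrt{bY}}2,\qquad K=\frac\Lambda M.
$$
Fix a large number $w$, and let $W$ be the product of the odd primes up to $w$. Fix a smooth function $\phi$ with values in $[0,1]$, supported in $(1,2)$, such that $I:=\int\phi\ge1-1/w$. Implied constants may now depend on $w$ and $\phi$, except in terms written $O(1/w)$. Each $o(1)$ refers to $m\to\infty$ and is uniform in $X$.

Define
$$
\psi(\bx)=\phi\bigl(f(\bx)/X\bigr)\,\phi\bigl(L(\bx)/\Lambda\bigr).
$$
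By \eqref{eqG}, this is a function of $(Q,L)$, supported where $2Y\le Q\le5Y$ and $L^2\le bY<SQ$. The derivatives of $\psi$ of any fixed order $j$ are $O((b/\sqrt Y)^j)$. Slicing the ellipsoids $Q\le t$ by the planes on which $L$ is constant, we see that $(Q,L)$ carries Lebesgue measure to $\varpi\,dQ\,dL$ on the region $SQ>L^2$, where $\varpi=\pi/\sqrt{bS}$. Thus
\begin{equation}\label{eqH}
H:=\int_{\mathbb R^3}\psi=2\varpi Y\Lambda I^2\asymp Y^{3/2}b^{-1/2}.
\end{equation}

We call $X$ {\it short} if $X\le m^3(\log m)^3$, and {\it long} otherwise. For short $X$, put $y_0=(\log m)^5$ and
$$
\cP=\{y_0<p\le y:\chi(p)=1,\ p\nmid M\},\qquad\rho(p)=\frac{2p-1}{p^2},\qquad E=\sum_{p\in\cP}\rho(p).
$$
Extend $\rho$ multiplicatively. Note that $K<y_0$, and that $E=\ell-2\log\ell+O(1)$ by Lemma \ref{lemchar}(ii). Let $\omega(N)$ be the number of primes of $\cP$ dividing $N$. We call $\bx\in\z^3$ {\it good} if $\omega(G(\bx))=\nu$ and $p^2\nmid G(\bx)$ for all $p\in\cP$. Let $\fp$ be the probability that exactly $\nu$ events occur among independent events of probabilities $\rho(p)$, $p\in\cP$. By Stirling's formula,
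\begin{equation}\label{eqprob}
\fp\ge\frac{(E-2\nu/y_0)^\nu}{\nu!}\prod_{p\in\cP}(1-\rho(p))\gg2^{\nu/2}e^{-\theta E/2}\ell^{-1/2}.
\end{equation}
In particular, $\fp\ge1/\log m$. For long $X$, we put $\cP=\emptyset$ and $\fp=1$, and call every $\bx$ good.

Finally, fix a class $n_0$ modulo $4W/\delta$. We choose $\bx^0\in[0,2W)^3\cap\z^3$ such that $f(\bx)\equiv n_0\pmod{4W/\delta}$ for all $\bx\equiv\bx^0\pmod{2W}$, and such that for no $p\mid2W$ are the three coordinates of $\bx^0$ all congruent modulo $p$. This can be done one prime at a time. For $p\mid W$, the polynomial $f$ is linear or has nondegenerate quadratic part modulo $p$. So $f\equiv n_0\pmod p$ has at least $p^2-p>p$ solutions. By \eqref{eqG}, the class of $f(\bx)$ modulo $4/\delta$ depends only on $\bx$ modulo $2$. The values of $f$ at $(1,0,0)$, $(1,1,0)$, $(0,0,1)$, $(1,0,1)$ are $1$, $2$, $b$, $b+1$, which cover all classes modulo $4$. We define
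$$
\cR(n)=\sum_{\substack{\bx\ \mathrm{good},\ f(\bx)=n\\ \bx\equiv\bx^0\ (\mathrm{mod}\ 2W)}}\psi(\bx).
$$

\begin{lem}\label{lemweights}
\begin{enumerate}[(i)]
\item There are real numbers $\lambda_q$ with $|\lambda_q|\le m^{o(1)}$, supported on the squarefree products $q\le m^{1/30}$ of primes of $\cP$, such that $\sum_q\lambda_q\rho(q)=(1+o(1))\fp$, and such that $\sum_{q\mid G(\bx)}\lambda_q$ is nonnegative for all $\bx$ and at least $1$ for good $\bx$.
\item We have $\sum_n\cR(n)\ge(1-o(1))\fp H/(2W)^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Comparison with an integral shows that the sum of $\psi$ over a union of classes modulo $r\le\sqrt Y$ of density $\gamma$ is
\begin{equation}\label{eqRiemann}
\gamma H+O(rbY).
\end{equation}
This settles (ii) for long $X$, and in (i) we then take $\lambda_1=1$.

Let $X$ be short. We use Bonferroni's inequalities. For $i\ge\nu$, the sum
$$
\beta_i(j)=\sum_{s=\nu}^i(-1)^{s-\nu}\binom s\nu\binom js
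$$
equals $0$ for $j<\nu$, equals $1$ for $j=\nu$, and equals $(-1)^{i-\nu}\binom j\nu\binom{j-\nu-1}{i-\nu}$ for $j>\nu$. So the indicator of $\omega(N)=\nu$ is majorized by one of $\beta_J(\omega(N))$, $\beta_{J+1}(\omega(N))$ and minorized by the other. Write the majorant as $\sum_{q\mid N}\lambda_q$ and the minorant as $\sum_{q\mid N}\lambda_q^-$. The coefficients are at most $2^{J+1}$ in absolute value, and $q\le y^{J+1}\le m^{1/30}$. The numbers $\sum\lambda_q\rho(q)$ and $\sum\lambda_q^-\rho(q)$ enclose $\fp$, and they differ by at most
$$
(2E)^{J+1}/(J+1)!\ll(\log m)^{-20}.
$$
This proves (i).

Using $\lambda_q^-$ and \eqref{eqRiemann}, we obtain the bound in (ii) for the sum over all $\bx\equiv\bx^0$ with $\omega(G(\bx))=\nu$. For $p\in\cP$, the condition $p^2\mid G(\bx)$ has density $O(p^{-2})$. Removing these vectors costs $O(H/y_0+y^3bY)=o(\fp H)$.
\end{proof}

Since $f=M(Q-L)/2+L$ and $Q-L$ is even, $f(\bx)=f(\bx')$ holds if and only if
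\begin{equation}\label{eqk}
L(\bx)-L(\bx')=Mk,\qquad Q(\bx)-Q(\bx')=(M-2)k
\end{equation}
for some $k\in\z$. Accordingly we write $\sum_n\cR(n)^2=\sum_k\Sigma_k$. Then $\Sigma_{-k}=\Sigma_k$, and $\Sigma_k=0$ for $|k|>K$. Moreover, $\Sigma_k=0$ unless $2W\mid Mk$ and $4W\mid(M-2)k$. These two conditions together are equivalent to $\delta W\mid k$.

\begin{lem}\label{lemdiag}
We have $\Sigma_0=o(\fp^2H^2/X)$.
\end{lem}

\begin{proof}
Put $u=x_1-x_2$ and $v=x_1+x_2-2x_3$, so that
\begin{equation}\label{equv}
2G=Su^2+bv^2,\qquad L=v+Sx_3.
\end{equation}
A pair $(\bx,\bx')$ counted by $\Sigma_0$ is determined by $(u,v,u',v')$ and $x_3$, and $x_3$ takes $O(\sqrt{Y/b})$ values. We have $S\mid v'-v$ and
$$
(u-u')(u+u')=b\cdot\frac{v'-v}S\cdot(v'+v).
$$
Changing the sign of $u'$ at the cost of a factor $2$, we may assume that $b\mid u-u'$. A singular integral $2\times2$ matrix is the product of an integral column and an integral row. Hence
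$$
u-u'=br_1s_1,\quad v'-v=Sr_1s_2,\quad v'+v=r_2s_1,\quad u+u'=r_2s_2
$$
with $r_i,s_i\in\z$. Substitution gives
$$
8G(\bx)=F_1F_2,\qquad F_1=bSr_1^2+r_2^2,\qquad F_2=bs_1^2+Ss_2^2.
$$
Therefore $\Sigma_0\ll\Gamma\sqrt{Y/b}$, where $\Gamma$ is the number of $(r_1,r_2,s_1,s_2)$ with $0<F_1F_2\le40SY$ and, if $X$ is short, $\omega(F_1)+\omega(F_2)=\nu$. Both binary forms have discriminant $-4bS$, so $p\mid F_i$ has density $\rho(p)$ for $p\in\cP$. Summing over lattice points, and treating $r_1=0$ separately, we have
\begin{equation}\label{eqharm}
\sum_{0<F_i\le T}\frac1{F_i}\ll1+\frac{\log T}b\qquad(T\ge2).
\end{equation}

Fix the lattice point that gives the smaller of the two factors, and let $F\le\sqrt{40SY}$ be that factor. The other point lies in an ellipse of area $O(Y/F)$ containing a disc of radius $m^{1/4}$.

If $X$ is long, \eqref{eqharm} gives $\Gamma\ll Y\log X$, so $\Sigma_0\ll H\log X$. This suffices, because $H/(X\log X)\asymp(X/(bM^3))^{1/2}/\log X\gg(\log m)^{1/4}$.

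Let $X$ be short. By Lemma \ref{lemsieve}(ii), for $\frac14\le z\le1$ the number of choices for the other point is
\begin{equation}\label{eqother}
\ll Yz^{-\nu}e^{(z-1)E}\ell^{-1/2}\cdot\frac{z^{\omega(F)}}F.
\end{equation}
For $F\le y_0$ we take $z=2^{-1/2}$. By \eqref{eqprob} and \eqref{eqharm}, the contribution to $\Gamma$ is $O(\fp Y)$.

For $F>y_0$ we take $z=2^{-3/2}$. If $y_0\le T\le m^2$, the ellipse $F_i\le T$ contains a disc of radius $T^{1/4}$. Lemma \ref{lemchar}(ii) gives
$$
\sum_{p\in\cP,\ p\le T}\rho(p)\ge E-\log\frac{\log m}{\log T}-O(1),
$$
and so, by Lemma \ref{lemsieve}(i),
$$
\sum_{0<F_i\le T}z^{\omega(F_i)}\ll\frac Tbe^{(z-1)E}\Bigl(\frac{\log m}{\log T}\Bigr)^{1-z}.
$$
Letting $T$ run over powers of $2$, we find that the sum of $z^{\omega(F)}/F$ over the points with $y_0<F\le\sqrt{40SY}$ is
$$
\ll b^{-1}e^{(z-1)E}\log m\asymp2^{-\nu}e^{zE}\ell^2.
$$
As $2z-1=-\theta/2$, it follows from \eqref{eqother} and \eqref{eqprob} that the contribution to $\Gamma$ is
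$$
\ll Y2^{\nu/2}e^{-\theta E/2}\ell^{3/2}\ll\ell^2\fp Y.
$$
Hence $\Sigma_0\ll\ell^2\fp H$. Finally, by \eqref{eqH} and \eqref{eqprob},
$$
\frac{\fp H}{\ell^2X}\gg\Bigl(\frac X{M^3}\Bigr)^{1/2}(\log m)^{-\theta/2}\ell^{\theta-5/2}\ge\ell^{\theta-0.55},
$$
which tends to infinity.
\end{proof}

Define
$$
\Phi(s)=\int\phi(t)\phi(t-s)\,dt,\qquad\fS(k)=\sum_{r\mid k,\ (r,2W)=1}\frac{(r,b)}r.
$$

\begin{lem}\label{lemoff}
Let $0<k\le K$ and $\delta W\mid k$. Then $\Sigma_k\le Y^{3/2+o(1)}$. If $Mk\ge Y^{9/20}$, then, uniformly in $k$,
$$
\Sigma_k\le(1+o(1))\,\fp^2\,\frac{16W^2}{(2W)^6}\,\varpi^2Y\Lambda\,\Phi(k/K)\,\fS(k)+O(Y^{7/5}).
$$
\end{lem}

\begin{proof}
There are $O(Y^{3/2})$ choices for $\bx$, and each determines $L(\bx')$ and $G(\bx')>0$. By \eqref{equv} and the divisor bound in $\q(\sqrt{-bS})$, there are then at most $Y^{o(1)}$ choices for $\bx'$. This proves the first assertion. Assume now that $Mk\ge Y^{9/20}$.

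\noindent\textbf{Step 1.} We turn \eqref{eqk} into a congruence. Write
$$
\bx=\bx^0+2W(t,t+s_2,t+s_3),\qquad\bx'=\bx-2W\bh,\qquad\bz=(s_2,s_3,h_2,h_3).
$$
The first equation of \eqref{eqk} says that $h_1=Mk/(2W)-h_2-bh_3$. The second then says that $Mkt=-F(\bz)$, where
$$
F(\bz)=2W(s_2h_2+bs_3h_3)+x_1^0h_1+x_2^0h_2+bx_3^0h_3-WQ(\bh)-\frac{(M-2)k}{4W}.
$$
So the solutions of \eqref{eqk} with $\bx\equiv\bx'\equiv\bx^0\pmod{2W}$ correspond bijectively to the $\bz\in\z^4$ with $Mk\mid F(\bz)$. Let $\gamma_k$ be the density of these $\bz$. For $\bz\in\mathbb R^4$, put $\Psi(\bz)=\psi(\bx)\psi(\bx')$ with $t=-F(\bz)/(Mk)$.

\noindent\textbf{Step 2.} We show that $\gamma_k\le\fS(k)/(Mk)$. Let $p^a$ exactly divide $Mk$. If $p\mid2W$, then as a polynomial
$$
F\equiv(x_2^0-x_1^0)h_2+b(x_3^0-x_1^0)h_3+\text{constant}\pmod p.
$$
For $p=2$ this uses $Q(\bh)\equiv L(\bh)^2$. The right side is not constant, by the choice of $\bx^0$. By Hensel's lemma, $p^a\mid F$ has density $p^{-a}$.

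If $p\nmid2W$, fix $h_2,h_3$ and put $r=(p^a,h_2,bh_3)$. Then $r\mid h_1$, so $p^a\mid F$ is possible only if $r\mid(M-2)k$, that is, only if $r\mid k$. When it is possible, it holds for a proportion $r/p^a$ of the $(s_2,s_3)$. The condition $p^i\mid(h_2,bh_3)$ has density $(p^i,b)/p^{2i}$. Thus $p^a\mid F$ has density at most $p^{-a}\sum_{p^i\mid k}(p^i,b)/p^i$. The claim follows on multiplying over $p$.

\noindent\textbf{Step 3.} We bound $\int\Psi$. Consider the image of the measure $\psi(\bx)\psi(\bx')\,d\bx\,d\bx'$ under $(L(\bx)-L(\bx'),\,Q(\bx)-Q(\bx'))$. Computing as for \eqref{eqH}, we find that it has a continuous density, whose value at $(Mk,(M-2)k)$ is
$$
2\varpi^2Y\Lambda\,\Phi(k/K)\int\phi^2.
$$
On the other hand, the map $(\bz,L(\bh),t)\mapsto(\bx,\bx')$ has Jacobian $(2W)^6$. For fixed $\bz$, the map from $(L(\bh),t)$ to the two differences is triangular, with Jacobian $2W\cdot4WMk$ at the relevant point. So the same value equals $(2W)^6(8W^2Mk)^{-1}\int\Psi$. With Step 2, this gives
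\begin{equation}\label{eqmainterm}
\gamma_k\int\Psi\le\frac{16W^2}{(2W)^6}\,\varpi^2Y\Lambda\,\Phi(k/K)\,\fS(k).
\end{equation}

\noindent\textbf{Step 4.} We show that for $(r,Mk)=1$ and any $\bz_0\in\z^4$,
\begin{equation}\label{eqPoisson}
\sum_{\substack{\bz\equiv\bz_0\ (\mathrm{mod}\ r)\\ Mk\mid F(\bz)}}\Psi(\bz)=\frac{\gamma_k}{r^4}\int\Psi+O(b^{10}Y^{6/5}).
\end{equation}
On the support of $\Psi$ we have $|\bz|,|h_1|\ll\sqrt Y$. The first derivatives of $t$ are $O(bY^{1/20})$ there, the second are $O(b^2Y^{-9/20})$, and the higher ones vanish. By the chain rule, the derivatives of $\Psi$ of order $j\le5$ are $O(Z^{-j})$, where $Z=b^{-2}Y^{9/20}$. Hence $\widehat\Psi(\zeta)\ll Y^2(1+Z|\zeta|)^{-5}$, and
$$
\sum_{\xi\in\z^4\smallsetminus\{0\}}|\widehat\Psi(\xi/T)|\ll Y^2(T/Z)^4\qquad(T>0).
$$

The indicator of $Mk\mid F$ is the average of $e^{2\pi iaF/n}$ over the $Mk$ reduced fractions $a/n\in[0,1)$ with $n\mid Mk$. For each fraction, consider the function equal to $e^{2\pi iaF(\bz)/n}$ on the class $\bz_0$ modulo $r$ and to $0$ elsewhere. Its normalized Fourier coefficients modulo $nr$ are $O(br^{-4}n^{-2})$. Indeed, they factor by the Chinese remainder theorem, and summation over $s_2,s_3$ confines each of $2Wh_2$ and $2Wbh_3$ to one class modulo $n$. Apply Poisson summation modulo $nr$. Since $n\le\Lambda$, the nonzero frequencies contribute
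$$
\ll br^{-4}n^{-2}\cdot Y^2(nr/Z)^4\ll b^{10}Y^{6/5}.
$$
The zero frequencies, averaged over $a/n$, give the main term of \eqref{eqPoisson}.

\noindent\textbf{Step 5.} We insert the weights of Lemma \ref{lemweights}(i) for both $\bx$ and $\bx'$. Let $q,q'$ be in their support, and let $r$ be the least common multiple of $q$ and $q'$. Then $r$ is prime to $2WSMk$, because $K<y_0$ for short $X$ and $r=1$ for long $X$. The affine map
$$
\bz\mapsto(x_2-x_1,\ x_3-x_1,\ x_2'-x_1',\ x_3'-x_1')
$$
has determinant $\pm(2W)^4S$, so it is bijective modulo $r$. Therefore the conditions $q\mid G(\bx)$ and $q'\mid G(\bx')$ hold on exactly $\rho(q)\rho(q')r^4$ classes of $\bz$ modulo $r$. By \eqref{eqPoisson},
$$
\Sigma_k\le\Bigl(\sum_q\lambda_q\rho(q)\Bigr)^2\gamma_k\int\Psi+O(m^{1/3+o(1)}Y^{6/5}).
$$
Since $Y\ge m^2$, the lemma follows from \eqref{eqmainterm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
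(i) Let $f$ be any ternary $m$-gonal form, with $a_1\le a_2\le a_3$. It suffices to find $X$ such that
$$
A(X)\ge m^3(\log m)^\theta\ell^{1/3}\qquad\text{and}\qquad V(X)=o(A(X)),
$$
uniformly in $f$, for then we may take $N=A(X)$.

\noindent\textbf{(Case 1)} Suppose that $D\le(\log m)^2$. Take $X=M^3(\log m)^\theta\ell^{3/8}(a_1a_2)^{1/8}$. Lemma \ref{lemeligible} and Proposition \ref{propvalues} give
$$
A(X)\gg\frac X{(a_1a_2)^{1/8}\log\ell},\qquad V(X)\ll\frac X{(a_1a_2)^{3/16}\ell^{1/80}},
$$
and both requirements are met.

In the remaining cases $D>(\log m)^2$, and we take $X=M^3\sqrt D$. Lemma \ref{lemeligible} gives
\begin{equation}\label{eqA}
A(X)\gg XD^{-1/10}\ge M^3(\log m)^{4/5},\qquad A(X)\gg\frac X{(a_1a_2)^{1/4}\log\log D}.
\end{equation}
So only the bound for $V(X)$ is needed.

\noindent\textbf{(Case 2)} Suppose that $M(a_1a_2)^{1/4}\ge(\log\log D)^2$. By \eqref{eqsize},
$$
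V(X)\ll\prod_{i=1}^3\Bigl(1+\sqrt{\frac X{Ma_i}}\Bigr)\ll XD^{-1/4}+\frac X{M\sqrt{a_1a_2}}.
$$
By \eqref{eqA}, this is $O(A(X)/\log\log D)$.

\noindent\textbf{(Case 3)} Suppose that $M(a_1a_2)^{1/4}<(\log\log D)^2$. Then $X<a_3$, so a representation of $n\le X$ has $x_3=0$. Hence $\mu n+d^2(a_1+a_2)$ is a value of $\langle a_1,a_2\rangle$. Put $\Delta=4M^2a_1a_2$. No prime $p$ with $\left(\frac{-\Delta}p\right)=-1$ divides such a value exactly once, and this excludes a set of $n$ of density $(p-1)/p^2$. Lemma \ref{lemsieve}(i), applied to $[0,X]$ and the primes $p\le X$ of this kind, together with Lemma \ref{lemchar}(i), gives
$$
V(X)\ll\frac{X\log\Delta}{\sqrt{\log X}}.
$$
By \eqref{eqA}, we have $V(X)/A(X)\ll(\log\log D)^{4}/\sqrt{\log D}=o(1)$. This proves (i).

(ii) We return to the form with coefficients $(1,1,b)$. The function $\Phi$ is smooth, even, bounded by $1$ and supported in $[-1,1]$, and $\int\Phi=I^2\le1$. Also $K\to\infty$ and
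$$
\sum_{0<k\le K,\ \delta W\mid k}(\fS(k)-1)\le\frac K{\delta W}\sum_{r>1,\ (r,2W)=1}\frac{(r,b)}{r^2}=\frac K{\delta W}\bigl(O(1/w)+o(1)\bigr).
$$
It follows that
$$
\sum_{k\ne0,\ \delta W\mid k}\Phi(k/K)\,\fS(|k|)\le\frac K{\delta W}\bigl(1+O(1/w)+o(1)\bigr).
$$
By \eqref{eqH}, we have $H^2/X=4I^4\varpi^2Y\Lambda K$, and so $\fp^2H^2/X=KY^{3/2-o(1)}$. Hence the error terms in Lemma \ref{lemoff} contribute $o(\fp^2H^2/X)$ to $\sum_k\Sigma_k$. The same is true of the $O(KY^{-1/20})$ values $k\ne0$ with $M|k|<Y^{9/20}$. Lemmas \ref{lemdiag} and \ref{lemoff} therefore give
$$
\sum_n\cR(n)^2\le\bigl(1+O(1/w)+o(1)\bigr)\Bigl(\frac{\fp H}{(2W)^3}\Bigr)^2\frac{4W}{\delta X}.
$$
By Lemma \ref{lemweights}(ii) and the Cauchy--Schwarz inequality,
$$
|\{n:\cR(n)>0\}|\ge\bigl(1-O(1/w)-o(1)\bigr)\frac{\delta X}{4W}.
$$
Each of these $n$ is represented by $f$, lies in $(X,2X)$ and is congruent to $n_0$ modulo $4W/\delta$. Sum over $n_0$, and choose $w$ large in terms of $\epsilon$. For large $m$ and every $X\ge X_0$, the form $f$ then represents at least $(1-\epsilon/2)X$ integers in $(X,2X)$.

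Finally, let $X\ge m^3(\log m)^\theta\ell^4=\ell^{1/10}X_0$. Applying the last statement to $X/2,X/4,\dots$, we find at least
$$
(1-\epsilon/2)(X-2X_0)\ge(1-\epsilon)X
$$
represented integers in $[1,X]$, as required.
\end{proof}

\end{document}
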